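\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\sfl}{\mathsf l}
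\newcommand{\sfr}{\mathsf r}

\title{Cluster Algebras for Plethysm of Nilradicals and for Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=LN$ be a parabolic subgroup of a simple group that is conjugate to its
opposite, let $E=\mathfrak n^*$ and $W=\mathbb C^m$, and put
\[ \mathcal R_{P,m}=\operatorname{Sym}(E\otimes W)^{U_L}. \]
For $m$ above an explicit bound, we prove that $\mathcal R_{P,m}$ is an upper
cluster algebra with polynomial frozen coefficients and a reddening sequence.
It therefore has a theta basis indexed by the lattice points of a polyhedral
cone. Type $C$ gives the symmetric-square algebra of Fan and Fei. Types
$G_2$, $E_6$, $E_7$ and $E_8$ give, for all $m\ge2$, cluster structures for
tuples of binary cubics and of trivectors in dimensions six, seven and eight,
after their iterated Lie brackets have been adjoined. The proof embeds a
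principal open set of the quotient in a braid variety. A second construction
gives cluster structures on the localized highest-weight algebras of products
of spherical twisted conjugacy classes. It applies to all non-Hermitian
symmetric spaces of simple groups, whether or not they are quasi-split.
\end{abstract}
\maketitle

\section{Introduction}

The plethysm coefficient $a_{\mu,\nu}^\lambda$ is the multiplicity of
$\mathbf S_\lambda V$ in $\mathbf S_\mu(\mathbf S_\nu V)$. By the
Jacobi--Trudi identity, it is an alternating sum of weight multiplicities of
the algebra
\[ \Sym(\mathbf S_\nu V\otimes W)^{U_V},\qquad W=\kk^m. \]
For $\nu=(2)$, Fan and Fei \cite{FF} prove that this algebra is an upper
cluster algebra with a theta basis. Their seed is a fold of a determinantal
seed for square matrices, and both its construction and its analysis use
matrix identities. It is then natural to ask which property of $\Sym^2V$
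produces the cluster structure, and whether anything survives in inner degree
three or for other groups.

We isolate two such properties. The space $\Sym^2V$ is the nilradical of a
parabolic subalgebra, and its open orbit is a twisted conjugacy class. Each
property by itself leads to a cluster structure in every Lie type.

\subsection{Main results}

We work over $\kk$. Let $G$ be simple and simply connected, with Borel
subgroup $B=TU$ and simple roots indexed by $I$. Let $P=LN$ be the standard
parabolic subgroup of a proper subset $J\subset I$. Assume that $P$ is
\emph{self-opposite}, that is, $-w_0$ preserves $J$. This is automatic when
$w_0=-1$. Write $B_L=TU_L$ for $B\cap L$, and $L'$ for the derived group of
$L$. The coweight $\chi=\sum_{j\notin J}\omega_j^\vee$ grades the $L$-module
\[ E:=\mathfrak n^*=E_1\oplus E_2\oplus\cdots. \]
Giving $E_k$ degree $k$ in each of its $m$ copies defines a
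$\mathbb Z^m$-grading of
\[ \cR_{P,m}:=\Sym(E\otimes W)^{U_L}. \]
The component of multidegree $\alpha$ and $L'$-highest weight $\lambda$ has
dimension
\[ b_\alpha^\lambda
 =\dim\operatorname{Hom}_{L'}\Bigl(V_\lambda,
   \bigotimes_{r=1}^m\Sym(E)_{\alpha_r}\Bigr). \]

Put $w=w_0w_J$, where $w_J$ is the longest element for $L$. Let $m_0$ be the
least $m$ for which the $m$-th Demazure power of $w$ is $w_0$. Then
$m_0\le\dim U_L+1$, and $m_0=2$ in all of the following cases
(Lemma~\ref{lem:m0}).
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 G&L'&E\\ \hline
 A_{2\ell-1}\ (\ell\ge2)&\SL_\ell\times\SL_\ell&\kk^\ell\otimes\kk^\ell\\
 C_\ell\ (\ell\ge2)&\SL_\ell&\Sym^2\kk^\ell\\
 G_2&\SL_2&\Sym^3\kk^2\oplus\kk\\
 E_6&\SL_6&\Lambda^3\kk^6\oplus\kk\\
 E_7&\SL_7&\Lambda^3\kk^7\oplus\Lambda^6\kk^7\\
 E_8&\SL_8&\Lambda^3\kk^8\oplus\Lambda^6\kk^8\oplus\kk^8
\end{array}
\end{equation}
Other choices of $P$ give $\Lambda^2\kk^{2\ell}$, the vector representations
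of the orthogonal groups, and the $27$-dimensional representation of $E_6$.

\begin{theoremA}
For every $m\ge m_0$ there is a skew-symmetrizable seed $\Sigma_{P,m}$ of full
row rank such that
\[ \cR_{P,m}=\cU(\Sigma_{P,m}), \]
with polynomial frozen coefficients. This seed admits a reddening sequence.
\end{theoremA}

The frozen variables are the prime factors of the explicit polynomial
\eqref{eq:F}. The mutable exchange matrix is a principal submatrix of the
exchange matrix of the braid variety of $w^{m+1}$.

\begin{theoremB}
Let $m\ge m_0$ and $n=m\dim E-\dim U_L$. There are a rational polyhedral cone
$\mathscr C\subset\mathbb R^n$ and a linear weight map $\mathsf W$ such that
the theta functions $\vartheta_g$, $g\in\mathscr C\cap\mathbb Z^n$, form a
basis of $\cR_{P,m}$, and
\[ b_\alpha^\lambda
 =\bigl|\{g\in\mathscr C\cap\mathbb Z^n:\mathsf Wg=(\lambda;\alpha)\}\bigr|. \]
\end{theoremB}

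The second row of \eqref{eq:table} recovers the existence statements in
\cite[Theorems~A--C]{FF}; we do not compare the two seeds. The third and
fourth rows give formulas for cubic plethysm coefficients
(Corollary~\ref{cor:cubic}).

For the last result, let $G$ be any semisimple simply connected group. Put
$\widetilde G=G\rtimes\Gamma$, where $\Gamma$ is the group of pinned
automorphisms. A \emph{spherical class} is a $G$-conjugacy class in
$\widetilde G$ with an open $B$-orbit.

\begin{theoremC}
Let $C_1,\ldots,C_m$ be spherical classes whose centralizers in $G$ have no
nontrivial characters. Suppose that $C_1\cdots C_m$ meets an open Bruhat cell
of $\widetilde G$, and let $F(x_1,\ldots,x_m)$ be an equation of the
complement of that cell, evaluated at $x_1\cdots x_m$. Then
\[ \kk[C_1\times\cdots\times C_m]^U[F^{-1}] \]
is the upper cluster algebra, with invertible frozen coefficients, of a
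skew-symmetrizable seed of full row rank.
\end{theoremC}

If $G$ is simple, the hypotheses hold for $(G/K)^m$ for every non-Hermitian
symmetric space $G/K$ and all large $m$, and for all $m\ge1$ in the
quasi-split case (Remark~\ref{rem:symmetric}).

Two limitations should be stated. We do not obtain a positive rule for
$a_{\mu,\nu}^\lambda$: the Jacobi--Trudi signs remain. Also, in the setting of
Theorem~C we construct neither a reddening sequence nor a theta basis.

\subsection{The two constructions}

A tuple $(u_1,\ldots,u_m)\in N^m$ determines $m+1$ parabolic subgroups
opposite to $P$. When consecutive ones are opposite to each other, a Borel
subgroup of $L$ can be carried along the chain. This identifies a principal
open subset of $\Spec\cR_{P,m}$ with an open subset of a braid variety, which
is known to be a cluster variety. The remaining point is to recover the whole
polynomial invariant ring. For this we show, by comparing degrees, that the
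logarithmic volume form has a pole along every frozen divisor.

For conjugacy classes the inclusion is reversed. A braid variety, multiplied
by a torus, is open in the quotient, and new mutable variables have to be
found. We obtain their exchange relations as residues of the
quasi-Hamiltonian two-form. No classification is needed.

\subsection{Relation to earlier work}

The first two rows of \eqref{eq:table} are due to Fei \cite{Fei} and Fan--Fei
\cite{FF}. A companion treatment of exterior squares, and Ye's cluster
structure on $\SL_n/\operatorname{SO}_n$, are reported in
\cite[Section~1]{FF}. The passage from a reddening sequence to a polyhedral
formula is the one used in \cite{FF}, and rests on \cite{GHKK,CMMM}.
Polyhedral rules for tensor products and Levi branching go back to
\cite{BZ}, and cluster structures on Levi branching algebras are studied by
Francone \cite{Francone}; these bear on the case of one copy of $N$. Thus the
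content of Theorem~B is the basis, more than the existence of some
lattice-point count.

Cluster structures on braid varieties were constructed in \cite{CGGLSS,GLSB}.
The idea that a two-form determines an exchange matrix is from \cite{GSV}, and
the description of mutation through volume forms is from \cite{GHK}.
Quasi-Hamiltonian spaces and their fusion are from \cite{AMM}, with twisted
versions in \cite{BY}. The calculus of two-forms on Bruhat cells follows
Mellit \cite{Mellit}; see \cite{GS} for the cluster theory of local systems.
We use the dimension formula for spherical classes \cite{CCC,Lu}.

On the problem of removing the signs, Fei and Xue treat $n\times2\times2$
Kronecker coefficients \cite{FX}, and Lauda and Panova treat Kronecker
coefficients with one two-row partition \cite{LP}. Kahle and Micha\l{}ek show
that stretched plethysm coefficients need not be Ehrhart functions \cite{KM}.

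As far as we know, the embedding in Proposition~\ref{prop:open}, the frozen
boundary computation in Proposition~\ref{prop:frozen}, Theorems~A and B for
general $P$, and Theorem~C for products of classes are new.

\subsection{Organization}

Section~\ref{sec:charts} gives two criteria for a factorial ring to be an
upper cluster algebra. Section~\ref{sec:braid} recalls braid varieties.
Section~\ref{sec:nil} proves Theorem~A, Section~\ref{sec:theta} proves
Theorem~B, and Section~\ref{sec:classes} proves Theorem~C.

\section{Torus charts and upper cluster algebras}\label{sec:charts}

The rows of an exchange matrix $(b_{ki})$ are indexed by the mutable indices,
and its columns by all indices. For a seed $\Sigma$, write $\cU(\Sigma)$ for
the upper cluster algebra with polynomial frozen coefficients, and
$\cU^\circ(\Sigma)$ for the one with invertible frozen coefficients.

\subsection{Prime coordinates}

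Let $R$ be a finitely generated factorial domain with $R^\times=\kk^\times$.
Let $\TT\subset\Spec R$ be an open subset isomorphic to a torus. Let
$z_1,\ldots,z_n$ be prime elements defining the divisorial components
$D_1,\ldots,D_n$ of its complement. By normality,
$\kk[\TT]=R[z_1^{-1},\ldots,z_n^{-1}]$. By unique factorization, the $z_i$
freely generate the units of this ring modulo constants. Hence
\begin{equation}\label{eq:chart}
 \kk[\TT]=\kk[z_1^{\pm1},\ldots,z_n^{\pm1}],\qquad n=\dim R.
\end{equation}
Put $\Omega=d\log z_1\wedge\cdots\wedge d\log z_n$.

Fix $F\in R$ with no zero on $\TT$. Call $j$ \emph{frozen} if $z_j$ divides
$F$, and \emph{mutable} otherwise. The units of $R[F^{-1}]$ are the scalar
multiples of Laurent monomials in the frozen variables.

\begin{proposition}\label{prop:upper}
Let $(b_{ki})$ be an integer matrix of full row rank with skew-symmetrizable
principal part, and put $y_k=\prod_iz_i^{b_{ki}}$. Suppose that for each
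mutable $k$ there is $c_k\in\kk^\times$ with
\begin{equation}\label{eq:exchange}
 R[z_i^{-1}:i\ne k]=\kk\bigl[z_i^{\pm1}\ (i\ne k),\ z_k,\ (y_k-c_k)/z_k\bigr].
\end{equation}
Then, after the $z_i$ are rescaled, these data form a seed $\Sigma$ with
$R[F^{-1}]=\cU^\circ(\Sigma)$.

Suppose also that, for each frozen $j$, the $z_i$ with $i\ne j$ are
algebraically independent modulo $z_j$. Then $R=\cU(\Sigma)$.
\end{proposition}

\begin{proof}
Since the rows are independent, we can rescale so that every $c_k$ is $-1$.
The right side of \eqref{eq:exchange} is then the intersection of the Laurent
rings of $\Sigma$ and $\mu_k\Sigma$ \cite[Lemma~4.1]{BFZ}. By factoriality,
the left sides intersect, inside $\kk[\TT]$, in $R[F^{-1}]$. Thus $R[F^{-1}]$
is the upper bound of $\Sigma$. In full rank the upper bound equals
$\cU^\circ(\Sigma)$ \cite[Corollary~1.9]{BFZ}.

The second hypothesis says that the order of a Laurent polynomial along $D_j$
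is its least exponent of $z_j$. An exchange binomial is not divisible by
$z_j$, so this remains true in every seed. Therefore $\cU(\Sigma)$ consists of
the elements of $R[F^{-1}]$ with no pole on a frozen divisor. These are the
elements of $R$.
\end{proof}

\subsection{Exchange relations from a two-form}

Call a two-form on a smooth variety \emph{logarithmic} if it is a rational
linear combination of forms $d\log f\wedge d\log g$, where $f$ and $g$ are
invertible regular functions.

\begin{proposition}\label{prop:form}
Let $Y\subset\Spec R[F^{-1}]$ be a smooth open subset that contains $\TT$ and
meets every mutable divisor. Let $\varpi$ be a regular two-form on $Y$ that is
logarithmic on $\TT$. Assume that no nonzero tangent vector $v$ of $Y$
satisfies
\[ \iota_v\varpi=0,\qquad dz_j(v)=0\quad\text{for all frozen }j. \]
Then $R[F^{-1}]=\cU^\circ(\Sigma)$ for a skew-symmetrizable seed $\Sigma$ of
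full row rank.
\end{proposition}

\begin{proof}
Write $\varpi=\sum_{i<j}\varpi_{ij}\,d\log z_i\wedge d\log z_j$, with
$(\varpi_{ij})$ rational and skew-symmetric. The hypothesis at a point of
$\TT$ says that the mutable rows of this matrix are independent. For mutable
$k$, write $\varpi_{ki}=d_kb_{ki}$, where $d_k>0$ and $(b_{ki})_i$ is a
primitive integer vector. Then $(b_{ki})$ has full row rank, and the $d_k$
skew-symmetrize its principal part.

We first show that $\Omega$ is regular and nowhere zero on $Y$. Let $\varpi$
have rank $2p$ at a point $x$. By hypothesis, some of the frozen forms
$d\log z_j$ restrict to a basis of $(\ker\varpi_x)^*$. Their wedge product
with $\varpi^p$ is a regular top form on $Y$ that is nonzero at $x$. On $\TT$
it is a constant multiple of $\Omega$. This proves the claim.

Fix a mutable $k$. The residue of $\varpi$ along $D_k$ is $d_k\,d\log y_k$,
and it vanishes. So $y_k$ takes a constant value $c_k\ne0$ on $D_k$. Let $S$
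and $S_0$ be the left and right sides of \eqref{eq:exchange}, and put
$z'=(y_k-c_k)/z_k$. Then $S_0\subset S$. Complete $y_k$ to a basis
$y_k,t_3,\ldots,t_n$ of the Laurent monomials in the $z_i$, $i\ne k$. We have
\[ S_0=\kk[z_k,z',(c_k+z_kz')^{-1},t_3^{\pm1},\ldots,t_n^{\pm1}],\qquad
 \Omega=\pm\frac{dz_k\wedge dz'}{y_k}\wedge\bigwedge_{i\ge3}d\log t_i. \]
Since $\Omega$ does not vanish on $D_k$, the functions $z',t_3,\ldots,t_n$ are
algebraically independent there. Hence $z_kS\cap S_0=z_kS_0$. As
$S[z_k^{-1}]=S_0[z_k^{-1}]$, it follows that $S=S_0$. Now apply
Proposition~\ref{prop:upper}.
\end{proof}

\section{Galleries and braid varieties}\label{sec:braid}

Let $\beta=(i_1,\ldots,i_h)$ be a word in the simple reflections. A
\emph{gallery} of type $\beta$ is a sequence of $h+1$ Borel subgroups that
starts at $B$ and whose $k$-th step has relative position $s_{i_k}$. Let
$v_k=s_{i_1}*\cdots*s_{i_k}$ be the Demazure product, and assume $v_h=w_0$.
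The \emph{braid variety} $X(\beta)$ consists of the galleries ending at $B^-$.
It is also the quotient by $U$ of the variety of galleries ending opposite to
$B$.

The \emph{Deodhar torus} $\TT_\beta\subset X(\beta)$ is the open set on which,
for every $k$, the subgroup reached after $k$ steps has position $v_k$
relative to $B$. To see that it is a torus, construct the gallery backwards.
Each choice is forced if $v_k>v_{k-1}$, and otherwise ranges over a projective
line minus two marked points. Every $\mathbb G_m$-torsor over a torus is
trivial.

\begin{theorem}[\cite{CGGLSS,GLSB}]\label{thm:braid}
The variety $X(\beta)$ is smooth, irreducible and affine, and
$\kk[X(\beta)]=\cU^\circ(\Sigma_\beta)$ for a skew-symmetrizable seed
$\Sigma_\beta$ of full row rank with cluster torus $\TT_\beta$. The mutable
variables of $\Sigma_\beta$ are distinct primes and define the components of
$X(\beta)\setminus\TT_\beta$. The seed $\Sigma_\beta$ admits a reddening
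sequence.
\end{theorem}

The last assertion holds because these seeds are sink-recurrent \cite{GLSB},
and so can be reduced by mutations and deletions of sinks. We also use the
fact that reddening sequences pass to principal submatrices \cite{Muller}. For
the skew-symmetrizable forms of these two facts, see the references in
\cite[Section~7]{FF}.

\section{The upper cluster algebra of a nilradical}\label{sec:nil}

Return to the self-opposite parabolic subgroup $P=LN$, with opposite
$P^-=LN^-$. The element $w$ is an involution. It sends $\chi$ to $-\chi$ and
permutes the simple roots of $L$, say $w\alpha_i=\alpha_{\tau(i)}$. A
representative $\dot w$ normalizes $B_L$ and exchanges $N$ with $N^-$.

The exponential map identifies $R:=\cR_{P,m}$ with $\kk[N^m]^{U_L}$, where $L$
acts by simultaneous conjugation. This ring is finitely generated
\cite{Grosshans}. Since $U_L$ is unipotent, the prime factors of an invariant
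are invariant. So $R$ is factorial, and its primes remain prime in $\kk[N^m]$.

\begin{lemma}\label{lem:m0}
One has $m_0\le\dim U_L+1$, and $m_0=2$ for the cases in \eqref{eq:table}.
\end{lemma}

\begin{proof}
The element $w$ inverts the highest root, so its reduced words contain every
simple reflection. Hence $v*w>v$ for $v\ne w_0$, which gives the bound.

The equality $w*w=w_0$ holds if $N^-=\dot wN\dot w^{-1}$ meets $Bw_0B$.
Suppose that $w_0$ is the product of the reflections in strongly orthogonal
roots $\gamma_1,\ldots,\gamma_s$ of $N$. The associated copies of $\SL_2$
commute, so $\prod x_{-\gamma_i}(1)\in Bw_0B$. It remains to exhibit such
roots.

In type $A_{2\ell-1}$ take $\varepsilon_i-\varepsilon_{2\ell+1-i}$, and in
type $C_\ell$ take $2\varepsilon_i$, for $i\le\ell$. In type $G_2$, with
$\alpha_1$ short and $J=\{1\}$, take $\alpha_2$ and $2\alpha_1+\alpha_2$. In
type $E$, the roots of degree one are indexed by triples, and two of them are
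orthogonal when the triples share exactly one element. For $E_6$ take
$123,145,246,356$. These four roots are fixed by the diagram automorphism, so
they span the $(-1)$-eigenspace of $w_0$. For $E_7$ take the seven lines of a
Fano plane. For $E_8$ add to these the root
$\varepsilon_1+\cdots+\varepsilon_7+2\varepsilon_8$ of degree three.
\end{proof}

\subsection{The frozen polynomial}

Let $N^\circ=N\cap P^-\dot wP^-$. Each $u\in N^\circ$ factors uniquely as
\begin{equation}\label{eq:phi}
 u=p\,\phi(u)\,q,\qquad p,q\in N^-,\quad \phi(u)\in L\dot w.
\end{equation}
The map $\phi$ commutes with conjugation by $L$. On $(N^\circ)^m$ put
$\Phi=\phi(u_1)\cdots\phi(u_m)$. This element normalizes $L$. Define
\begin{align*}
 Z&=\{(u_r)\in(N^\circ)^m:\Phi^{-1}B_L\Phi\text{ is opposite to }B_L\},\\
 Y&=\{(u_r)\in(N^\circ)^m:\Phi^{-1}B_L\Phi=B_L^-\}.
\end{align*}
The action gives an isomorphism $U_L\times Y\simeq Z$.

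For $i\in I$, take the irreducible $G$-module of lowest weight $-\omega_i$.
Let $S_i$ and $S_i'=\dot wS_i$ be its lowest and highest $\chi$-eigenspaces.
For $u\in N$, let
\[ A_i(u):S_i\longrightarrow S_i' \]
be the corresponding block of $u$. It is an $L$-equivariant polynomial
function of $u$, of degree $2\langle\omega_i,\chi\rangle$. The group $N^-$
acts trivially on the lowest eigenspace and on the highest graded quotient. So
on $N^\circ$, the map $A_i(u)$ is the action of $\phi(u)$.

For $j\notin J$ the two spaces are lines, and we write $\Delta_j(u)$ for the
scalar $A_j(u)$. The nonvanishing of these minors defines $N^\circ$. The $S_i$
with $i\in J$ are the fundamental modules of $L'$, and we fix
$L'$-isomorphisms $S_i'\simeq S_{\tau(i)}$. For $i\in J$, apply
\[ A_{\tau^{m-1}(i)}(u_1)\cdots A_{\tau(i)}(u_{m-1})A_i(u_m) \]
to a highest weight vector of $S_i$, and let $F_i$ be the lowest weight
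coordinate of the result. Set
\begin{equation}\label{eq:F}
 F=\prod_{i\in J}F_i\cdot\prod_{r=1}^m\prod_{j\notin J}\Delta_j(u_r)\ \in R.
\end{equation}
In type $C_\ell$, for example, $u$ is a symmetric matrix and $A_i(u)$ is its
$i$-th exterior power.

\begin{lemma}\label{lem:F}
The set $Z$ is the nonvanishing locus of $F$, so $Y=\Spec R[F^{-1}]$. If
$F\ne0$, its total degree equals that of the translation-invariant volume form
of $\mathfrak n^m$.
\end{lemma}

\begin{proof}
On $(N^\circ)^m$, the composite above sends the line fixed by $B_L$ to the
line fixed by $\Phi B_L\Phi^{-1}$. Thus all $F_i$ are nonzero exactly when
these two Borel subgroups are opposite. This proves the first assertion.

For fixed $r$, each $A_i(u_r)$, $i\in I$, occurs in exactly one factor of $F$.
Hence $F$ has degree $2\langle\rho,\chi\rangle$ in $u_r$. This is the sum of
the degrees of the roots of $N$.
\end{proof}

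\subsection{The embedding in a braid variety}

Let $\beta$ be the concatenation of $m+1$ reduced words for $w$.

\begin{proposition}\label{prop:open}
Suppose that $m+1\ge m_0$. Then $Y$ is isomorphic to an open subset of
$X(\beta)$ containing $\TT_\beta$. The subset $\TT_\beta\subset\Spec R$ is
stable under $T$ and under the $m$ grading actions.
\end{proposition}

\begin{proof}
A gallery of type $\beta$ amounts to a chain $B=B_{-1},B_0,\ldots,B_m$ whose
consecutive members have relative position $w$. Let $P_r\supset B_r$ be the
parabolic subgroup of type $J$. The model pair in position $w$ is
$(B_LN,B_LN^-)$. Thus the condition on $(B_{r-1},B_r)$ is that $P_{r-1}$ and
$P_r$ be opposite, and that $B_{r-1}$ and $B_r$ cut out the same Borel
subgroup of $P_{r-1}\cap P_r$.

Consider the open set of chains in which every $P_r$, $r\ge0$, is opposite to
$P$. There we can write uniquely
\[ B_r=\nu_r\,H_rN^-\,\nu_r^{-1}, \]
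with $\nu_r\in N$ and $H_r$ a Borel subgroup of $L$. The condition on
$(B_{-1},B_0)$ is $H_0=B_L$. For $r\ge1$ put $u_r=\nu_{r-1}^{-1}\nu_r$. The
groups $P_{r-1}$ and $P_r$ are opposite precisely when $u_r\in N^\circ$. In
that case, factor $u_r$ as in \eqref{eq:phi} and conjugate by
$(\nu_{r-1}p)^{-1}$. The pair $(B_{r-1},B_r)$ becomes
\[ \bigl(H_{r-1}N^-,\ \phi(u_r)H_r\phi(u_r)^{-1}N\bigr). \]
So the remaining condition is $H_r=\phi(u_r)^{-1}H_{r-1}\phi(u_r)$.

Our open set is therefore $N\times(N^\circ)^m$, with coordinates
$(\nu_0,u_1,\ldots,u_m)$, and $H_m=\Phi^{-1}B_L\Phi$. The chain ends at $B^-$
if and only if $\nu_m=1$ and $H_m=B_L^-$. The first equation determines
$\nu_0$, and the second defines $Y$.

On $\TT_\beta$, the position of $B_r$ relative to $B$ is at least $w$ in the
Bruhat order. Since $w$ represents the longest coset for the Weyl group of
$L$, the subgroup $P_r$ is opposite to $P$. Hence $\TT_\beta\subset Y$.

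Stability under $T$ is clear. Conjugation by $\nu_{r-1}^{-1}$ fixes $B$. So
the Deodhar conditions between $B_{r-1}$ and $B_r$ depend only on the triple
\[ (B,\ H_{r-1}N^-,\ u_rH_rN^-u_r^{-1}). \]
The $r$-th grading action conjugates $u_r$ by a central element of $L$. It
changes none of the $H_s$, conjugates this triple, and fixes the other
triples. It therefore preserves $\TT_\beta$.
\end{proof}

From now on assume $m\ge m_0$. We apply Section~\ref{sec:charts} to $R$, $F$
and $\TT=\TT_\beta$.

\begin{proposition}\label{prop:seed}
There is a matrix $(b_{ki})$ satisfying the first hypothesis of
Proposition~\ref{prop:upper}. Its principal part is a principal submatrix of
that of $\Sigma_\beta$.
\end{proposition}

\begin{proof}
Let $x_i$ be the variables of $\Sigma_\beta$. Since $Y$ is affine, its
complement in $X(\beta)$ is a union of divisors. It misses $\TT$, so by
Theorem~\ref{thm:braid} it is the zero locus of some of the mutable $x_i$.

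The other mutable $x_k$ correspond to our mutable indices, and for them
$x_k/z_k$ is a unit on $Y$. All remaining $x_i$ are units on $Y$. Both
families are systems of coordinates on $\TT$. Thus, up to scalars, they differ
by an invertible monomial substitution that preserves the exponents at our
mutable indices.

For such an index $k$, let $\widehat y_k$ be the ratio of the two exchange
monomials of $\Sigma_\beta$. Write it as $-y_k/c_k$, with $y_k$ a Laurent
monomial in the $z_i$. The exponents of the $y_k$ form a matrix of full row
rank with the required principal part. In $\cU^\circ(\Sigma_\beta)$, inverting
the $x_i$ with $i\ne k$ gives
$\kk[x_i^{\pm1}\ (i\ne k),x_k,(1+\widehat y_k)/x_k]$. This is
\eqref{eq:exchange}.
\end{proof}

\subsection{The frozen boundary}

\begin{lemma}\label{lem:free}
The points of $N^m$ with nontrivial stabilizer in $U_L$ form a closed set of
codimension at least two.
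\end{lemma}

\begin{proof}
Stabilizers are connected, so this set is defined by a rank condition and is
closed. Proposition~\ref{prop:open}, applied to $m-1$ copies, shows that $U_L$
acts freely on a dense open subset of $N^{m-1}$. Suppose that our set contains
an irreducible hypersurface. Its image under the projection that omits $u_r$
is not dense, so its equation does not involve $u_r$. This cannot hold for
every $r$.
\end{proof}

\begin{proposition}\label{prop:frozen}
For each frozen $j$, the $z_i$ with $i\ne j$ are algebraically independent
modulo $z_j$.
\end{proposition}

\begin{proof}
Contract the volume form of $N^m\simeq\mathfrak n^m$ with the vector fields of
a basis of $\operatorname{Lie}U_L$, and call the result $\kappa$. On
$Z\simeq U_L\times Y$ it is the pullback of a volume form of $Y$. Hence the
pullback of $\Omega$ equals $h\kappa$ for a nonzero rational function $h$. By
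Lemma~\ref{lem:free}, $\kappa$ vanishes on no divisor.

For mutable $k$, equation \eqref{eq:exchange} shows that $dz_k\wedge dy_k$ is
divisible by $z_k$ at the generic point of $D_k$. Since $y_k$ is a nontrivial
monomial in the other variables, $\Omega$ has no pole on $D_k$. On a frozen
divisor it has at most a simple pole. Therefore $hF$ is a polynomial.

The grading actions preserve $\TT$, so the $z_i$ are homogeneous and $\Omega$
has degree zero. They commute with $U_L$, so $\deg\kappa=\deg F$ by
Lemma~\ref{lem:F}. Thus $hF$ has degree zero and is a nonzero constant.

It follows that the pullback of $\Omega$ has a pole along each frozen
hypersurface $z_j=0$ in $N^m$. So $dz_1\wedge\cdots\wedge dz_n$ is not
identically zero along that hypersurface, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Propositions~\ref{prop:upper}, \ref{prop:seed} and \ref{prop:frozen} give a
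seed $\Sigma_{P,m}$ with $R=\cU(\Sigma_{P,m})$. Its principal part inherits a
reddening sequence from $\Sigma_\beta$.
\end{proof}

\section{Theta bases and cubic plethysm}\label{sec:theta}

We use the following consequence of \cite{GHKK} and
\cite[Theorem~1.1 and Corollary~1.2]{CMMM}. The deduction is written out in
\cite[Sections~8.1--8.2]{FF}, and uses only the properties of the seed stated
here.

\begin{theorem}\label{thm:theta}
Let $\Sigma$ be a skew-symmetrizable seed with $n$ variables, of full row
rank, that admits a reddening sequence. There is a rational polyhedral cone
$\mathscr C\subset\mathbb R^n$ such that
$\{\vartheta_g:g\in\mathscr C\cap\mathbb Z^n\}$ is a basis of $\cU(\Sigma)$.
Each $\vartheta_g$ is $z^g$ times a polynomial in the $y_k$.
\end{theorem}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:open}, each $z_i$ is homogeneous for $T$ and for the
$\mathbb Z^m$-grading. Let $\mathsf Wg$ be the weight of $z^g$. The
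homogeneous function $y_k$ is a nonzero constant on the stable divisor $D_k$,
so it has weight zero. Hence $\vartheta_g$ has weight $\mathsf Wg$. Apply
Theorem~A and Theorem~\ref{thm:theta}.
\end{proof}

Write $\mathscr P(\lambda;\alpha)$ for the fiber of $\mathscr C$ over
$(\lambda;\alpha)$. For a partition $\mu$ with at most $m$ parts and
$\sigma\in\mathfrak S_m$, put $\alpha^\sigma(\mu)_i=\mu_i-i+\sigma(i)$.

\begin{corollary}\label{cor:cubic}
Let $m\ge2$. Take $(\ell,\nu)=(2,(3))$ and the cone of type $G_2$, or
$(\ell,\nu)=(6,(1^3))$ and the cone of type $E_6$. If $\lambda$ has at most
$\ell$ parts and $|\lambda|=3|\mu|$, then
\[ a_{\mu,\nu}^\lambda
 =\sum_{\sigma\in\mathfrak S_m}\sum_{\epsilon\in\{0,1\}^m}
 \operatorname{sgn}(\sigma)(-1)^{|\epsilon|}
 \bigl|\mathscr P(\lambda;\alpha^\sigma(\mu)-2\epsilon)\cap\mathbb Z^n\bigr|. \]
\end{corollary}

\begin{proof}
Here $E_1=\mathbf S_\nu\kk^\ell$, and $E_2$ is the trivial $\SL_\ell$-module.
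So the character of $\Sym^k(E_1)$ is that of $\Sym(E)_k$ minus that of
$\Sym(E)_{k-2}$. Substitute this in the Jacobi--Trudi determinant for $s_\mu$
and use Theorem~B. A partition of given size with at most $\ell$ parts is
determined by its $\SL_\ell$-weight.
\end{proof}

\section{Products of spherical classes}\label{sec:classes}

We now use the notation of Theorem~C. The Bruhat cells of $\widetilde G$ are
indexed by the semidirect product of the Weyl group with $\Gamma$. Elements of
$\Gamma$ have length zero. Let $\langle\,,\rangle$ be the Killing form.

For a morphism $f$ from a smooth irreducible variety to $\widetilde G$, put
$\sfl_f=f^{-1}df$ and $\sfr_f=df\,f^{-1}$. For two such maps, define a
two-form by
\[ (f|g)(v,v')=\langle\sfl_f(v),\sfr_g(v')\rangle
 -\langle\sfl_f(v'),\sfr_g(v)\rangle. \]
From $\sfl_{fg}=\sfl_g+\Ad_g^{-1}\sfl_f$ and $\sfr_{fg}=\sfr_f+\Ad_f\sfr_g$ we
obtain
\begin{equation}\label{eq:cocycle}
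 (f|g)+(fg|h)=(g|h)+(f|gh).
\end{equation}
Set $(f_1|\cdots|f_k)=\sum_{i\ge2}(f_1\cdots f_{i-1}|f_i)$. By
\eqref{eq:cocycle}, replacing two adjacent entries $f_i,f_{i+1}$ by their
product subtracts $(f_i|f_{i+1})$.

\subsection{The two-form and its kernel}

The next two lemmas are standard in quasi-Hamiltonian geometry \cite{AMM}. We
give the short proofs in our conventions. Consider a smooth $G$-variety $M$, a
two-form $\omega$, and a map $\Phi:M\to\widetilde G$ that is equivariant for
conjugation. For $\xi\in\mathfrak g$, let $\xi_M$ be the generating vector
field, so that $\sfr_\Phi(\xi_M)=\xi-\Ad_\Phi\xi$. We require
\begin{equation}\label{eq:qh}
 \iota_{\xi_M}\omega=\langle\xi,\sfl_\Phi+\sfr_\Phi\rangle,\qquad
 \ker\omega\cap\ker d\Phi=0.
\end{equation}

\begin{lemma}\label{lem:kernel}
Assume \eqref{eq:qh}. Suppose that a tangent vector $v$ satisfies
$\iota_v\omega=\langle\zeta,\sfr_\Phi\rangle$ for some $\zeta\in\mathfrak g$,
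and put $a=\sfr_\Phi(v)$. Then $v=\xi_M$, where
\[ 2\xi=\zeta+a,\qquad 2\Ad_\Phi\xi=\zeta-a. \]
\end{lemma}

\begin{proof}
Write $A=\Ad_\Phi$. Evaluating the hypothesis on generating vector fields
gives $\zeta-A^{-1}\zeta=-a-A^{-1}a$. Thus $\xi=(\zeta+a)/2$ satisfies the
second equation. Now $\xi-A\xi=a$ and $\xi+A\xi=\zeta$. So $v-\xi_M$ lies in
$\ker d\Phi\cap\ker\omega$.
\end{proof}

On a class $C$, define
\[ \omega_C(\xi_C,\eta_C)_x=\langle\xi,(\Ad_x^{-1}-\Ad_x)\eta\rangle. \]
This form satisfies \eqref{eq:qh} for the inclusion map. Its pullback under
$g\mapsto gx_0g^{-1}$ is $(g|x_0|g^{-1})$, since both forms are left invariant
and they agree at $g=1$.

\begin{lemma}\label{lem:fusion}
On $M=C_1\times\cdots\times C_m$, the data
\[ \Phi=x_1\cdots x_m,\qquad\omega=\sum_r\omega_{C_r}+(x_1|\cdots|x_m) \]
satisfy \eqref{eq:qh}.
\end{lemma}

\begin{proof}
By induction it suffices to treat $\omega_1+\omega_2+(\Phi_1|\Phi_2)$ on a
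product of two spaces satisfying \eqref{eq:qh}. Put $\sigma_f=\sfl_f+\sfr_f$.
Direct substitution gives
\[ \iota_{\xi_M}(\Phi_1|\Phi_2)
 =\langle\xi,\sigma_{\Phi_1\Phi_2}-\sigma_{\Phi_1}-\sigma_{\Phi_2}\rangle, \]
which proves the first condition.

Let $(v_1,v_2)\in\ker\omega\cap\ker d\Phi$, and put
$a=\sfr_{\Phi_2}(v_2)=-\sfl_{\Phi_1}(v_1)$. Restriction to the second factor
gives $\iota_{v_2}\omega_2=\langle a,\sfr_{\Phi_2}\rangle$.
Lemma~\ref{lem:kernel}, with $\zeta=a$, yields $v_2=0$. Then $a=0$, and $v_1$
lies in $\ker\omega_1\cap\ker d\Phi_1=0$.
\end{proof}

\subsection{Two-forms on Bruhat cells}

Write $\equiv$ for equality modulo logarithmic forms. If $b$ and $b'$ take
values in $B$, then $(b|b')\equiv0$. Indeed, the Killing form on $\mathfrak b$
factors through $\mathfrak t$ and is rational on cocharacters.

If $f$ takes values in a single cell $B\dot vB$, factor it by regular maps as
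$f=b_1\dot vb_2$, and put
\[ [f]=(b_1|\dot v|b_2). \]
Modulo logarithmic forms, this does not depend on the factorization. Any two
factorizations are related by $(b_1e)\dot vb_2=b_1\dot v(e'b_2)$, where $e$
and $e'=\dot v^{-1}e\dot v$ take values in $B$, and
\[ (b_1e|\dot v|b_2)\equiv(b_1|e|\dot v|b_2)
 =(b_1|\dot v|e'|b_2)\equiv(b_1|\dot v|e'b_2). \]
When each of $f,g,fg$ takes values in a single cell, define
\[ \delta(f,g)=[f]+[g]+(f|g)-[fg]. \]
The form $\delta$ satisfies \eqref{eq:cocycle} modulo logarithmic forms,
whenever all four terms are defined.

\begin{lemma}[cf.\ \cite{Mellit}]\label{lem:cells}
If the cell of $g$ has length at most one, then $\delta(f,g)\equiv0$.
\end{lemma}

\begin{proof}
If $b$ takes values in $B$, then
$[bf]\equiv(b|b_1|\dot v|b_2)=(b|f)+[f]$ and $[b]\equiv0$. So
$\delta(b,f)\equiv0$, and similarly $\delta(f,b)\equiv0$. The cocycle identity
now gives
\[ \delta(bfb',gb'')\equiv\delta(f,b'g). \]
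We may therefore assume that $f$ is constant, and that $g$ is constant or of
the form $x_i(t)\dot s_i$. All terms are then pulled back through $t$ from a
locally closed subset of a line, so they vanish.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\cO\subset B\dot vB$ be the open $B$-orbit of a spherical class $C$.
There are a torus $A$ and a $U$-invariant map $\pi:\cO\to A$ such that
$x\mapsto(\pi(x),xB)$ is an isomorphism $\cO\simeq A\times B\dot vB/B$.
Moreover, $\omega_C\equiv[x]$ on $\cO$.
\end{lemma}

\begin{proof}
We use the formula $\dim C=\len(v)+\rk(1-v)$, where $v$ acts on $\mathfrak t$
\cite{CCC,Lu}. Put $U_v=U\cap\dot vU\dot v^{-1}$ and $A=\cO\cap\dot vB$. The
set $A$ is a single orbit of $TU_v$, and it has dimension $\rk(1-v)$.

The group $U_v$ acts trivially on $\dot vB/U$, and the $T$-orbits there also
have dimension $\rk(1-v)$. So $A\to\dot vB/U$ has finite fibers, and the
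connected group $U_v$ acts trivially on $A$. Thus $A$ is a quotient of $T$.
Conjugation gives an isomorphism $U/U_v\times A\simeq\cO$, which proves the
first assertion.

Fix $x_0\in A$. Pulled back along $b\mapsto bx_0b^{-1}$, the form $\omega_C$
becomes $(b|x_0|b^{-1})\equiv[bx_0b^{-1}]$. A logarithmic form on $B$ comes
from a translation-invariant form on $T$ with rational coefficients. Since
$U\times T\to U/U_v\times A$ is a surjective submersion, $\omega_C-[x]$ comes
from such a form on $A$.
\end{proof}

\subsection{Proof of Theorem~C}

Let $M=\prod C_r$ and $R=\kk[M]^U$. The ring $\kk[G^m]$ is factorial with
constant units, and the product of the centralizers has no characters. Hence
$\kk[M]$ is factorial, and so is $R$. The variety $M$ is quasi-affine and
spherical for $G^m$. Therefore $\kk[M]$ and $R$ are finitely generated, and
the complement of $M$ in $\overline M=\Spec\kk[M]$ has codimension at least
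two \cite{Grosshans}.

Let $B\dot v_0B$ be the open cell met by $\Phi(M)$, and put
\[ Y=\{x\in M:\Phi(x)\in\dot v_0B\},\qquad\varpi=\omega|_Y. \]
Conjugation identifies $U\times Y$ with the nonvanishing locus of $F$ in $M$.
The same construction applies to $\overline M$. So $Y$ is a smooth open subset
of $\Spec R[F^{-1}]$ whose complement has codimension at least two. We check
the hypotheses of Proposition~\ref{prop:form}.

\smallskip
\noindent\emph{The torus.}
Let $\cO_r\subset B\dot v_rB$ be the open orbits. Applying
Lemma~\ref{lem:orbit} successively, we see that
\[ (x_r)_r\longmapsto\bigl((\pi(x_r))_r,\ (x_1\cdots x_rB)_r\bigr) \]
identifies $\prod\cO_r$ with the product of $\prod A_r$ and the variety of
chains with successive positions $v_1,\ldots,v_m$. Concatenate reduced
expressions for the $v_r$, and move the elements of $\Gamma$ to the right. For
the resulting word $\beta$ we have
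\[ Y\cap\prod_r\cO_r\simeq\prod_rA_r\times X(\beta). \]
The Demazure product of $\beta$ is $w_0$, because $F$ is nonzero on the dense
set $\prod\cO_r$. Thus $\TT=\prod A_r\times\TT_\beta$ is an open torus in $Y$.

\smallskip
\noindent\emph{The form is logarithmic on $\TT$.}
Factor each $x_r$, along its reduced expression, into regular maps with values
in cells of length at most one. Let $g_1,\ldots,g_h$ be all these factors in
order. On $\TT$, each partial product $g_1\cdots g_k$ stays in one cell. The
same holds for the partial products within each $x_r$. Using
Lemma~\ref{lem:orbit} and then Lemma~\ref{lem:cells} repeatedly, we obtain
\[ \varpi\equiv\sum_r[x_r]+(x_1|\cdots|x_m)
 \equiv\sum_k[g_k]+(g_1|\cdots|g_h)\equiv[\Phi]. \]
Finally, $[\Phi]\equiv0$ because $\Phi$ takes values in $\dot v_0B$.

\smallskip
\noindent\emph{The kernel.}
On $Y$ we have $\Ad_\Phi\mathfrak u=\mathfrak u^-$, and the tangent space is
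defined by $\sfr_\Phi\in\mathfrak b^-$. Let $v$ be a tangent vector of $Y$
with $\iota_v\varpi=0$ that kills all frozen variables. The first condition
gives $\iota_v\omega=\langle\zeta,\sfr_\Phi\rangle$ for some
$\zeta\in\mathfrak u^-$. The coordinates of the $T$-component of $\Phi$ are
units on $Y$, so the second gives $\sfr_\Phi(v)\in\mathfrak u^-$. By
Lemma~\ref{lem:kernel}, $v=\xi_M$ with both $\xi$ and $\Ad_\Phi\xi$ in
$\mathfrak u^-$. Then $\xi\in\mathfrak u^-\cap\mathfrak u=0$, and $v=0$.

\smallskip
Proposition~\ref{prop:form} now proves the theorem. \qed

\begin{remark}\label{rem:symmetric}
Let $G$ be simple. An involution of $G$ is conjugation by some
$x\in\widetilde G$, and the class of $x$ is the spherical variety $G/K$. The
group $K$ is connected, and it has no characters exactly in the non-Hermitian
case.

The Bruhat condition for $m$ copies of a class asks that the $m$-th Demazure
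power of its element $v$ have maximal length. For a quasi-split involution
this holds already for $m=1$. If it fails for all $m$, then the class lies in
one coset of a proper parabolic subgroup of $G$. The elements $x_1x_2^{-1}$,
with $x_1,x_2$ in the class, then generate a proper normal subgroup of $G$,
and the class is a point. So Theorem~C applies to $(G/K)^m$ for all large $m$.
\end{remark}

\end{document}
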